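\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathfrak e}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ch}{\overline{\mathbb C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Strong asymptotics for orthogonal polynomials with accumulating mass points: Szeg\H{o}'s theorem without the Blaschke condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the strong asymptotics of the polynomials orthogonal with respect to a Szeg\H{o} weight on an interval plus an arbitrary sequence of mass points accumulating at its endpoints. No further condition is placed on the points or on their masses. The Blaschke product of Peherstorfer and Yuditskii, which may now diverge, is replaced by an explicit multi-soliton series. If the $k$th point lies at distance $o(1/\log^2k)$ from the interval, the largest term of the series suffices, and in this form the result holds on every finite union of intervals. For monotonically spaced points it reduces to a minimization in two real variables. The results are derived from a theorem in which the measure outside the intervals is arbitrary.
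\end{abstract}

\section{Introduction}

Measures with infinitely many mass points occur in the spectral theory of birth and death processes, and of Schr\"odinger operators with attractive long-range potentials. A basic problem is to find the large-degree behavior of their orthogonal polynomials from the measure alone.

For regularly distributed nodes, a general theory was given by Baik {\it et al.}\ \cite{BKMM}. In 2014, Wu, Lin, Xu and Zhao \cite{W1} took up nodes with an accumulation point. They analyzed the Tricomi-Carlitz polynomials, and drew attention to a second type of measure, in which the mass points accompany an absolutely continuous part. In \cite{W2} they treated one family of this type, a class of sieved Pollaczek polynomials, and found a band made of a continuous piece and an adjacent discrete piece. Both papers use an explicit analytic weight.

The general theory of the second type of measure has stopped short of such examples. Let $p_n(x)=\gamma_nx^n+\cdots$, $\gamma_n>0$, be orthonormal with respect to a measure on $[-2,2]$ with density $w$, together with masses $m_k$ at points $E_k$ outside. Szeg\H{o}'s formula for $p_n$ was extended to finitely many masses by Gonchar, Nevai and Nikishin; see \cite{Simon}. Peherstorfer and Yuditskii \cite{PY1} proved that if
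\begin{equation}\label{SB}
\int_{-2}^2\frac{\log w(x)}{\sqrt{4-x^2}}\,dx>-\infty
\qquad\mbox{and}\qquad \sum_k(|E_k|-2)^{1/2}<\infty,
\end{equation}
then $z^np_n(z+1/z)$ tends to a Blaschke product divided by a Szeg\H{o} function. Widom's theory for several intervals \cite{Widom} was extended in the same way in \cite{PY2,CSZ}, and the unit circle was treated in \cite{NVY}. All these results need the second condition in \eqref{SB}, the Blaschke condition. It fails already for the Coulomb-type sequence $|E_k|-2\sim ck^{-2}$ of the Pollaczek polynomials.

Much less is known when it fails. If the Szeg\H{o} condition holds, then $\gamma_n\to0$; see \cite{PY1,SZ}, and \cite{AZ} for recent results relating these conditions on more general sets. The limiting behavior of the recurrence coefficients is described by the theorems of Denisov \cite{Den} and Remling \cite{Rem}. Damanik and Simon \cite{DS} characterized the recurrence coefficients for which $z^np_n(z+1/z)$ has a nonzero limit. Their class contains non-Blaschke sequences, but only together with weights that violate the Szeg\H{o} condition. We know of no general asymptotic formula, even for $\gamma_n$, for a Szeg\H{o} weight with non-Blaschke mass points.

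Our purpose is to remove the Blaschke condition altogether. The main idea is to keep the mass points inside a Hardy space extremal problem, instead of forcing the extremal function to vanish at them. This function obeys a bound that does not depend on the outside measure, and the bound is enough to compare it with $p_n$.

Several ingredients come from earlier work. Extremal functions and their polynomial parts were used in \cite{Widom,PY1}, Hardy norms with added point masses in \cite{PVY}, and an auxiliary factor controlling the Riesz projection in \cite{NVY}. Our series is a multi-soliton determinant of Kay-Moses type \cite{KM}, and passing to its largest term is an idea of Lax and Levermore \cite{LL}. We also use a constrained equilibrium measure in the sense of Rakhmanov \cite{Rak}, and a functional modeled on that of Mhaskar and Saff \cite{MS}.

Section 2 contains the results and the basic extremal problem. We estimate the extremal function in Section 3, and compare it with $p_n$ in Section 4. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 5, 6 and 7. Examples and a comparison with known formulas are given in Section 8.

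\section{Statement of Results}

Let $\mu$ be a finite positive measure on $\R$ with compact infinite support, and let $\E=I_1\cup\dots\cup I_\ell$ be a union of disjoint nondegenerate compact intervals. We write
\[
d\mu=w(x)\,dx+d\mu_s+d\nu,
\]
where $w\,dx$ and $\mu_s$ are the absolutely continuous and singular parts of $\mu|_\E$, and $\nu=\mu|_{\R\setminus\E}$.

Let $\Omega=\Ch\setminus\E$. Its boundary $\Gamma$ consists of the upper and lower sides of $\E$, and subscripts $\pm$ denote boundary values on them. Let $\omega$ be the harmonic measure on $\Gamma$ at $\infty$, let $g(x,y)$ be the Green function of $\Omega$, and put $g(x)=g(x,\infty)$. The Szeg\H{o} condition is
\begin{equation}\label{Sz}
\int_\Gamma\log w\,d\omega>-\infty.
\end{equation}
Under this condition, the Szeg\H{o} function $D$ is the outer function in $\Omega$ with $D(\infty)>0$ and $|D|^2d\omega=w\,dx$ on each side of $\E$.

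In the first three theorems, $\nu=\sum_km_k\delta_{E_k}$, where $m_k>0$ and the distinct points $E_k$ have no accumulation point outside $\E$. Put
\[
\kappa_k:=g(E_k)\asymp\dist(E_k,\E)^{1/2}.
\]
Define $\Phi$ and $B_k$ by $|\Phi|=e^{g}$ and $|B_k|=e^{-g(\cdot,E_k)}$, with $\Phi(x)\sim x/\cp\E$ at infinity and $B_k(\infty)>0$. For $\ell>1$ the functions $\Phi$, $B_k$ and $D$ are multivalued, and we use their branches outside the convex hull of $\E$. For a finite set $S$ of indices, possibly empty, let
\begin{equation}\label{W}
B_S:=\prod_{k\in S}B_k,\qquad
W_t(S):=\prod_{k\in S}m_ke^{2t\kappa_k}\prod_{j,k\in S,\ j<k}e^{-2g(E_j,E_k)}.
\end{equation}
Note that $\sum_SW_t(S)\le\prod_k(1+m_ke^{2t\kappa_k})<\infty$.

When $\E=[-2,2]$, write $x=z+1/z$ and $E_k=t_k+1/t_k$ with $|z|,|t_k|<1$. Then $\Phi=1/z$, $e^{-\kappa_k}=|t_k|$ and $B_k=\operatorname{sgn}(t_k)(t_k-z)/(1-t_kz)$. In this case we set
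\begin{equation}\label{tau}
\tau_n:=\sum_SW_n(S)=\sum_S\prod_{k\in S}\frac{m_k}{t_k^{2n}}\prod_{j,k\in S,\ j<k}\left(\frac{t_j-t_k}{1-t_jt_k}\right)^2,
\qquad
\mathcal B_n:=\frac{\sum_SW_{n-1/2}(S)B_S}{\sqrt{\tau_{n-1}\tau_n}}.
\end{equation}
These quantities depend only on $\nu$.

\begin{theorem}\label{T1}
Let $\E=[-2,2]$, with arbitrary mass points as above.
\begin{enumerate}[(a)]
\item Whether or not \eqref{Sz} holds,
\[
\lim_{n\to\infty}\frac{\tau_{n-1}}{\gamma_n^2\,\tau_n}
=\exp\left\{\frac1\pi\int_0^\pi\log\big(4\pi w(2\cos\theta)\sin\theta\big)\,d\theta\right\}.
\]
In particular, the limit is positive if and only if \eqref{Sz} holds.
\item If \eqref{Sz} holds, then locally uniformly in $\Ch\setminus\supp\mu$,
\[
p_n(x)=\frac{\Phi(x)^n\,\mathcal B_n(x)}{D(x)}\,(1+o(1)).
\]
\item If \eqref{Sz} holds, then
\[
\int_\E\big|p_n-2\Re(\Phi^n\mathcal B_n/D)_+\big|^2w\,dx+\int p_n^2\,d(\mu_s+\nu)\to0.
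\]
\end{enumerate}
\end{theorem}

One term of the series suffices as soon as
\begin{equation}\label{L}
\sum_ke^{-\ep/\kappa_k}<\infty\qquad\mbox{for every }\ep>0.
\end{equation}
If the points are ordered by decreasing distance from $\E$, this says that $\dist(E_k,\E)=o(1/\log^2k)$.

For a character $\chi$ of the fundamental group of $\Omega$, let $H^2(\chi)$ be the Hardy space of multivalued functions with that character, normed by $L^2(\omega)$. Let $F_\chi$ be its unit vector with the largest positive value at $\infty$; see \cite{Widom}. For one interval, $F_\chi=1$.

\begin{theorem}\label{T2}
Let $\E$ be a finite union of intervals, and assume \eqref{Sz} and \eqref{L}. Let $S_n$ be any finite set maximizing $W_n$, and let $\chi_n$ be the character for which $\Xi_n:=\Phi^nB_{S_n}F_{\chi_n}/D$ is single-valued.
\begin{enumerate}[(a)]
\item Locally uniformly in $\Ch\setminus\supp\mu$,
\[
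p_n(x)=\frac{\Phi(x)^nB_{S_n}(x)}{D(x)}\,\big(F_{\chi_n}(x)+o(1)\big).
\]
\item On the support, $\int_\E|p_n-2\Re\Xi_{n,+}|^2w\,dx+\int p_n^2\,d(\mu_s+\nu)\to0$.
\item Uniformly near $\infty$, $p_{n+1}/p_n=(1+o(1))\,\Phi F_{\chi_n/\chi_\Phi}/F_{\chi_n}$, where $\chi_\Phi$ is the character of $\Phi$.
\end{enumerate}
\end{theorem}

Part (c) determines the recurrence coefficients up to $o(1)$. They are the usual almost periodic ones, with the phase shifted by the character of $B_{S_n}$.

The set $S_n$ can be eliminated when the spacing is monotone. Let $\E=[-2,2]$. On each side, the mass points form a finite set or a sequence tending to the endpoint. In the latter case, let $d_k$ be the distance from $E_k$ to the next mass point toward the endpoint. We assume that along each infinite sequence
\begin{equation}\label{M}
d_k\mbox{ is eventually nonincreasing},\qquad \kappa_k\log(m_kd_k)\to0.
\end{equation}
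Let $\lambda$ spread a unit mass uniformly over each gap between consecutive points of these sequences. We omit finitely many outer gaps, so that $\lambda$ lives in $[-3,3]$ and its density $\lambda'$ is monotone on $(2,\infty)$ and on $(-\infty,-2)$. For an interval $K\supset\E$, let $g_K$, $\Phi_K$ and $B_{K,k}$ be the above functions with $\E$ replaced by $K$. We put $g_K=0$ when an argument lies in $K$.

\begin{theorem}\label{T3}
Let $\E=[-2,2]$, and assume \eqref{Sz} and \eqref{M}. Let $K_n$ minimize
\[
M_n(K):=n\log\cp K+\int g_K(y)\,d\lambda(y)
\]
over the intervals $K=[\alpha,\beta]\supset\E$, where $\cp K=(\beta-\alpha)/4$. Then, locally uniformly in $\Ch\setminus\supp\mu$,
\begin{equation}\label{T3a}
p_n(x)=\frac{\Phi_{K_n}(x)^n}{D(x)}\prod_{E_k\notin K_n}B_{K_n,k}(x)\,(1+o(1)).
\end{equation}
Moreover,
\begin{equation}\label{T3b}
\log\frac1{\gamma_n}=\log D(\infty)+\inf_{K\supset\E}\Big\{n\log\cp K+\sum_kg_K(E_k)\Big\}+o(1).
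\end{equation}
\end{theorem}

The three theorems rest on the following extremal problem, in which $\nu$ need not be discrete. Assume \eqref{Sz}. Let $H_n$ be the space of single-valued functions $f$ such that:
\begin{description}
\item[(i)] $f$ is analytic in $\mathbb C\setminus\E$, and $f(x)=O(x^n)$ as $x\to\infty$;
\item[(ii)] $|Df/\Phi^n|^2$ has a harmonic majorant in $\Omega$;
\item[(iii)] the norm given by
$\displaystyle\|f\|^2:=\int_\E\big(|f_+|^2+|f_-|^2\big)w\,dx+\int|f|^2d\nu$
is finite.
\end{description}
The problem is to find the unit vector $\Psi_n\in H_n$ with the largest positive leading coefficient $c_n=\lim_{x\to\infty}\Psi_n(x)/x^n$.

\begin{theorem}\label{T4}
Assume \eqref{Sz}, and let $\nu$ be any finite measure on a bounded subset of $\R\setminus\E$. Then $\gamma_n/c_n\to1$,
\[
\int_\E|p_n-\Psi_{n,+}-\Psi_{n,-}|^2w\,dx+\int p_n^2\,d\mu_s+\int|p_n-\Psi_n|^2d\nu\to0,
\]
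and $p_n/\Psi_n\to1$ locally uniformly outside the convex hull of $\supp\mu$.
\end{theorem}

\section{The extremal problem}

In this section and the next, $\nu$ is as in Theorem \ref{T4}. We use standard facts about Hardy spaces on finitely connected domains; see \cite{Fisher,Widom}.

Let $z_j$ be the conformal map of $\Ch\setminus I_j$ onto the unit disk $\mathbb D$ with $z_j(\infty)=0$ and $z_j>0$ to the right of $I_j$. It identifies the two sides $\Gamma_j$ of $I_j$ with the unit circle $\T$, and it maps $\R\setminus I_j$ into $(-1,1)$. Let $D_j$ be the outer function of $z_j$, positive at $z_j=0$, with
\[
|D_j(e^{i\theta})|^2\,\frac{d\theta}{2\pi}=w\,dx\qquad\mbox{on }\Gamma_j.
\]
It is positive on $(-1,1)$. Since $d\omega/d\theta$ is bounded above and below on each $\Gamma_j$, so is $|D/\prod_jD_j|$ in $\Omega$. Hence condition (ii) says that each $D_jf$ has bounded $L^2$ means on the circles $|z_j|=r$ as $r\to1$.

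The space $H_n$ is a Hilbert space containing the polynomials of degree at most $n$. Point values and the leading coefficient are bounded functionals on it. Thus $\Psi_n$ exists, is unique, and satisfies $\Psi_n(\bar x)=\overline{\Psi_n(x)}$ and
\begin{equation}\label{lead}
\langle f,\Psi_n\rangle=\frac1{c_n}\lim_{x\to\infty}\frac{f(x)}{x^n},\qquad f\in H_n.
\end{equation}

Let $\mathfrak m$ be the measure on $X=\Gamma\cup(\R\setminus\E)$ that equals $w\,dx$ on each side of $\E$, and $\nu$ elsewhere. By \eqref{lead}, the $\Psi_n$ are orthonormal in $L^2(\mathfrak m)$. Therefore
\begin{equation}\label{weak}
\Psi_n\to0\quad\mbox{weakly in }L^2(\mathfrak m).
\end{equation}
Introduce the probability measure $\sigma_n:=|\Psi_n|^2\mathfrak m$. The following bounds do not depend on $\nu$.

\begin{lemma}\label{rep}
For all $j$ and $n$, we have $|D_j\Psi_n|\le1$ a.e.\ on $\Gamma_j$, and
\begin{equation}\label{carl}
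\int_X|F(z_j)|^2d\sigma_n\le\|F\|^2_{H^2(\mathbb D)},\qquad F\in H^2(\mathbb D).
\end{equation}
\end{lemma}
\begin{proof}
Since $z_j^k\Psi_n\in H_{n-1}$ for $k\ge1$, formula \eqref{lead} gives
\begin{equation}\label{mom}
\int_Xz_j^k\,d\sigma_n=0,\qquad k\ge1.
\end{equation}
Transfer $\sigma_n$ to the closed disk by $z_j$, and sweep it onto $\T$. The resulting measure has the Fourier coefficients of $d\theta/2\pi$. That is,
\[
|D_j\Psi_n|^2(e^{i\theta})+\int_{X\setminus\Gamma_j}\frac{1-z_j^2}{|e^{i\theta}-z_j|^2}\,d\sigma_n=1\qquad\mbox{a.e.}
\]
This gives the first claim. For the second, integrate against $|F(e^{i\theta})|^2d\theta/2\pi$, and use that $|F|^2$ is bounded by its Poisson integral.
\end{proof}

Put $\Lambda_n(x):=\sup\{|f(x)|:f\in H_n,\ \|f\|\le1\}$. Constant functions show that $\Lambda_n\ge\mathfrak m(X)^{-1/2}$.

\begin{lemma}\label{point}
For $x\in\mathbb C\setminus\supp\mu$,
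\begin{equation}\label{Lam}
\Lambda_n(x)\,\dist(x,\supp\mu)\left|\int_X\frac{d\sigma_n(y)}{y-x}\right|\le|\Psi_n(x)|.
\end{equation}
In particular, $\Lambda_n\le C|\Psi_n|$ outside any neighborhood of the convex hull of $\supp\mu$.
\end{lemma}
\begin{proof}
For $f\in H_n$, the function $y\mapsto(f(y)\Psi_n(x)-f(x)\Psi_n(y))/(y-x)$ belongs to $H_{n-1}$, so it is orthogonal to $\Psi_n$. The Cauchy-Schwarz inequality now gives \eqref{Lam}. As $y$ runs over a compact interval not containing $x$, the numbers $1/(y-x)$ lie in a sector of opening less than $\pi$. This gives the last claim.
\end{proof}

\section{From $\Psi_n$ to $p_n$: proof of Theorem \ref{T4}}

For $f\in H_n$, let $\widetilde f\in L^2(\mu)$ equal $f_++f_-$ Lebesgue-a.e.\ on $\E$, zero $\mu_s$-a.e., and $f$ off $\E$. Write $\|\cdot\|_\mu$ for the norm of $L^2(\mu)$. For every polynomial $P$,
\begin{equation}\label{tilde}
\|\widetilde f\|_\mu\le\sqrt2\,\|f\|,\qquad \|P\|\le\sqrt2\,\|P\|_\mu,\qquad
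\int P\,\widetilde\Psi_n\,d\mu=\langle P,\Psi_n\rangle.
\end{equation}
Thus $\widetilde\Psi_n$ is exactly orthogonal to the polynomials of degree less than $n$. It remains to approximate it by a polynomial of degree $n$. Hats will denote Fourier coefficients on $\T$.

\begin{lemma}\label{four}
Suppose that $|D_j|$ is bounded below on $\T$, and let $u_n=D_j\Psi_n$ on $\Gamma_j=\T$. Let $G=(1-z^2)^2G_1$ with $G_1\in C^\infty(\T)$. Then, as $n\to\infty$, we have $\widehat{Gu_n}(k)\to0$ for each $k\in\mathbb Z$, and $\sum_{k\ge0}|\widehat{Gu_n}(k)|\to0$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{weak}. For $k\ge0$, the function $z_j^k/D_j$ is bounded in $\Omega$, so it is orthogonal to $\Psi_n$ for $n\ge1$. This means that
\[
\widehat u_n(k)=-\int_{X\setminus\Gamma_j}z_j^k\,\frac{\Psi_n}{D_j}\,d\mathfrak m,\qquad k\ge0.
\]
Here $z_j\in(-1,1)$, and $\int|\Psi_n/D_j|\,d\mathfrak m$ is bounded in $n$. Hence $v_n=(1-z^2)^2u_n$ satisfies
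\[
|\widehat v_n(k)|\le C\sup_{-1<t<1}|t|^{k-4}(1-t^2)^2\le C'k^{-2},\qquad k\ge4.
\]
Also $|\widehat v_n(k)|\le4$ for all $k$. Since $\widehat G_1$ decays rapidly, we get $|\widehat{Gu_n}(k)|\le C''(1+k)^{-2}$ for $k\ge0$, uniformly in $n$. Dominated convergence finishes the proof.
\end{proof}

\begin{prop}\label{approx}
For every $\ep>0$ there are $f_n\in H_n$ and polynomials $P_n$ of degree at most $n$ such that
\[
\|f_n-\Psi_n\|\le\ep,\qquad\limsup_{n\to\infty}\|P_n-\widetilde\Psi_n\|_\mu\le\ep,
\]
and $P_n-f_n$ vanishes at $\infty$ and tends to zero locally uniformly in $\Omega$.
\end{prop}
\begin{proof}
We may take $\ep<1$, and prove the bounds with $C\ep$ in place of $\ep$, where $C$ depends only on $\E$. In Steps 1--3 we assume that every $|D_j|$ is bounded below.

{\it Step 1: the functions $f_n$.} The Szeg\H{o}-Kolmogorov-Krein theorem \cite{Simon} states that for a finite positive measure $\rho$ on $\T$, the infimum of $\int|h|^2d\rho$ over polynomials with $h(0)=1$ is the geometric mean of the density of $\rho$ with respect to $d\theta/2\pi$. Apply it to $|1-z^2|^4(|D_j|^2d\theta/2\pi+d\mu_s)$, with $\mu_s|_{I_j}$ lifted symmetrically to $\T$. We obtain a real polynomial $q_j$, divisible by $(1-z^2)^2$, such that $Q_j:=q_jD_j$ equals $1$ at $z_j=0$ and
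\begin{equation}\label{q}
\|Q_j-1\|_{H^2(\mathbb D)}^2+\int_{I_j}|q_j|^2d\mu_s
=\|Q_j\|_{H^2(\mathbb D)}^2-1+\int_{I_j}|q_j|^2d\mu_s\le\ep^2.
\end{equation}
Set $f_n:=\Psi_n\prod_iQ_i(z_i)$. By Lemma \ref{rep}, $D_j\Psi_n$ is bounded near $\Gamma_j$. Hence $f_n$ is bounded near $\E$ and belongs to $H_n$.

On the part of $X$ whose nearest interval is $I_j$, the other $z_i$ stay in a fixed compact subset of $\mathbb D$. So $|Q_i-1|\le C\ep$ there for $i\ne j$, and $|\prod_iQ_i-1|\le C(|Q_j-1|+\ep)$. Now \eqref{carl} yields $\|f_n-\Psi_n\|\le C\ep$.

{\it Step 2: the polynomials $P_n$.} Near $\Gamma_j$, expand $f_n=\sum_{k\in\mathbb Z}\widehat f_{n,j}(k)z_j^k$. On $\Gamma_j$ we have $f_n=G_jD_j\Psi_n$ with $G_j=q_j\prod_{i\ne j}Q_i$. Thus Lemma \ref{four} applies to these coefficients, and
\begin{equation}\label{fq}
|f_n|\le C|q_j|\qquad\mbox{a.e.\ on }\Gamma_j.
\end{equation}
Define
\[
e_{n,j}:=\sum_{k\ge1}\big(\widehat f_{n,j}(-k)-\widehat f_{n,j}(k)\big)z_j^k,\qquad P_n:=f_n+\sum_je_{n,j}.
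\]
The function $e_{n,j}$ is analytic off $I_j$ and vanishes at $\infty$. Moreover,
\[
f_n+e_{n,j}=\widehat f_{n,j}(0)+\sum_{k\ge1}\widehat f_{n,j}(-k)(z_j^k+z_j^{-k})
\]
is analytic in $x$ across $I_j$, because $\widehat f_{n,j}(-k)$ decays exponentially in $k$. Hence $P_n$ is entire, and so it is a polynomial of degree at most $n$. The coefficients of $e_{n,j}$ are uniformly bounded, and each tends to zero. Therefore $e_{n,j}\to0$ locally uniformly off $I_j$.

{\it Step 3: the error on the support.} At $z_j=t\in(-1,1)$,
\[
e_{n,j}=\int_0^{2\pi}f_n(e^{i\theta})\left(\frac1{1-te^{i\theta}}-\frac1{1-te^{-i\theta}}\right)\frac{d\theta}{2\pi}.
\]
Since $|1-te^{\pm i\theta}|\ge|\sin\theta|$ and $q_j(\pm1)=0$, estimate \eqref{fq} bounds this integral uniformly in $t$ and $n$. By dominated convergence, $P_n-f_n\to0$ in $L^2(\nu)$.

For $z\in\T$, the points $z$ and $1/z$ are the two sides of one point of $I_j$, and
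\[
e_{n,j}(z)-f_n(1/z)=-\sum_{k\ge1}\widehat f_{n,j}(k)z^k-\sum_{k\ge0}\widehat f_{n,j}(k)z^{-k}.
\]
This tends to zero uniformly by Lemma \ref{four}. Hence $P_n-f_{n,+}-f_{n,-}\to0$ in $L^\infty(\E,dx)$. In particular, $|P_n|\le C|q_j|+o(1)$ a.e.\ on $I_j$, and by continuity this holds everywhere on $I_j$. In view of \eqref{q}, we conclude that $\limsup\|P_n-\widetilde f_n\|_\mu\le C\ep$. Step 1 and \eqref{tilde} allow us to replace $\widetilde f_n$ by $\widetilde\Psi_n$.

{\it Step 4: general weights.} Increase $w$ to $w^\delta$ so that $|D_j^\delta|^2=|D_j|^2+\delta$ on $\T$, and leave $\mu_s$ and $\nu$ unchanged. The function $U=\prod_jD_j/D_j^\delta$ satisfies $|U|\le1$ and $|U|^2w^\delta\le w$. By \eqref{Sz}, $U(\infty)\to1$ as $\delta\to0$.

Since $U\Psi_n$ lies in the unit ball of $H_n^\delta$, we have $c_n^\delta\ge U(\infty)c_n$. Since $\Psi_n^\delta$ lies in the unit ball of $H_n$, formula \eqref{lead} gives
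\[
\|\Psi_n^\delta-\Psi_n\|^2\le2-2c_n^\delta/c_n\le2-2U(\infty)\qquad\mbox{for all }n.
\]
As $w\le w^\delta$, the functions $f_n$ and $P_n$ constructed for $w^\delta$ with small $\delta$ also serve for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{lead} and \eqref{tilde},
\[
\int P_n\widetilde\Psi_n\,d\mu=\langle f_n,\Psi_n\rangle=1+O(\ep).
\]
As $\ep$ is arbitrary, it follows that $\|\widetilde\Psi_n\|_\mu\to1$, and that the distance from $\widetilde\Psi_n$ to the polynomials of degree at most $n$ tends to zero. The projection of $\widetilde\Psi_n$ onto these polynomials is $(\gamma_n/c_n)p_n$. Hence $\gamma_n/c_n\to1$ and $\|p_n-\widetilde\Psi_n\|_\mu\to0$.

Next, write $p_n-\Psi_n=(p_n-P_n)+(f_n-\Psi_n)+(P_n-f_n)$. For large $n$, the first two terms have norm $O(\ep)$ in $H_n$. The third tends to zero locally uniformly, and $\Lambda_n$ is bounded below. Thus
\begin{equation}\label{oLam}
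p_n(x)-\Psi_n(x)=o(\Lambda_n(x))
\end{equation}
uniformly for finite $x$ in compact subsets of $\Omega$. Lemma \ref{point} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

From now on, $\nu=\sum m_k\delta_{E_k}$. The auxiliary function
\[
\Theta_\ep:=\prod_{j=1}^\ell\exp\left(-\ep\,\frac{1+z_j^2}{1-z_j^2}\right)
\]
will absorb errors of size $e^{o(1/\kappa_k)}$ at the mass points. It satisfies $|\Theta_\ep|\le1$, and $\Theta_\ep\to1$ locally uniformly in $\Omega$ as $\ep\to0$. Moreover, with some $c>0$,
\begin{equation}\label{theta}
0<\Theta_\ep(E_k)\le e^{-c\ep/\kappa_k},\qquad \log|D(E_k)|=o(1/\kappa_k).
\end{equation}
Indeed, $1-|z_j(E_k)|\asymp\kappa_k$ for the nearest interval $I_j$, and the Poisson integral of an integrable function is $o(1/(1-|z|))$.

Let $\E=[-2,2]$, and first assume \eqref{Sz}.

\medskip\noindent\textbf{The measures $\sigma_n$.}
By \eqref{weak}, $\Psi_n(E_k)\to0$ for each $k$. Hence, in the variable $z$, every weak limit of $\sigma_n$ lives on $\T$. By \eqref{mom}, it equals $d\theta/2\pi$. This has two consequences. First, the limit has no mass at $\pm1$, so
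\begin{equation}\label{out}
\int|\Psi_n|^2d\nu\to0.
\end{equation}
Second, $\int d\sigma_n(y)/(x-y)\to(x^2-4)^{-1/2}$. So \eqref{Lam} gives, for large $n$,
\begin{equation}\label{Lam2}
\Lambda_n\le C|\Psi_n|\qquad\mbox{on each compact subset of }\Ch\setminus\supp\mu.
\end{equation}

\noindent\textbf{An explicitly solvable problem.}
Let a star refer to the measure with $D^*=1$ and masses $m_k^*=m_k(1-t_k^2)$ at $E_k$. We claim that
\begin{equation}\label{star}
\Psi_n^*=\Phi^n\mathcal B_n.
\end{equation}
Put $\mathbf k_t(z)=1/(1-tz)$. For $f=z^{-n}F$, the starred norm is given by $\|f\|_*^2=\langle(I+A)F,F\rangle_{H^2(\mathbb D)}$, where
\[
A=\sum_km_k^*t_k^{-2n}\langle\,\cdot\,,\mathbf k_{t_k}\rangle\mathbf k_{t_k},\qquad
\operatorname{tr}A=\sum_km_kt_k^{-2n}<\infty.
\]
Therefore $\Psi_n^*=z^{-n}G/\sqrt{G(0)}$, with $G=(I+A)^{-1}\mathbf k_0$. For real $z$,
\[
\det\big(I+A+s\langle\,\cdot\,,\mathbf k_z\rangle\mathbf k_0\big)=\det(I+A)\,(1+sG(z)).
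\]
Expand the left side in principal minors, and use Cauchy's identity
\[
\det\left[\frac1{1-a_ib_j}\right]=\frac{\prod_{i<j}(a_i-a_j)(b_i-b_j)}{\prod_{i,j}(1-a_ib_j)}.
\]
The minor indexed by $S$ equals $W_n(S)$. Adjoining the pair $(a,b)=(z,0)$ multiplies it by
\[
s\prod_{k\in S}\frac{t_k(t_k-z)}{1-t_kz}=sB_S\prod_{k\in S}e^{-\kappa_k}.
\]
Thus $\det(I+A)=\tau_n$ and $\tau_nG=\sum_SW_{n-1/2}(S)B_S$. In particular, $G(0)=\tau_{n-1}/\tau_n$, and \eqref{star} follows.

\medskip\noindent\textbf{Comparison of the two problems.}
By \eqref{theta}, for all but finitely many $k$,
\[
m_k\,(\Theta_\ep/D)^2(E_k)\le m_k^*,\qquad m_k^*\,(\Theta_\ep D)^2(E_k)\le m_k.
\]
At the remaining points, $\Psi_n$ and $\Psi_n^*$ tend to zero. Hence
\[
\|\Theta_\ep\Psi_n^*/D\|\le1+o(1),\qquad \|\Theta_\ep D\Psi_n\|_*\le1+o(1).
\]
Comparing leading coefficients and letting $\ep\to0$, we find that $c_nD(\infty)/c_n^*\to1$. Then \eqref{lead} gives
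\begin{equation}\label{cmp}
\limsup_{n\to\infty}\|\Psi_n-\Theta_\ep\Psi_n^*/D\|^2\le2-2e^{-\ep}.
\end{equation}

Part (b) follows from \eqref{oLam}, \eqref{Lam2}, \eqref{star} and \eqref{cmp} on letting $\ep\to0$. Since $|\Psi_n^*|\le1$ on $\Gamma$, we also have
\[
\int_\Gamma|(1-\Theta_\ep)\Psi_n^*/D|^2d\mathfrak m\le\|1-\Theta_\ep\|^2_{H^2(\mathbb D)}=2-2e^{-\ep}.
\]
So part (c) follows from Theorem \ref{T4}, \eqref{out} and \eqref{cmp}.

Under \eqref{Sz}, part (a) is part (b) at $x=\infty$, because its right side is $D(\infty)^2$. If \eqref{Sz} fails, increase $w$ to $w^\delta$ as in Section 4. This increases $\gamma_n^{-2}$ and does not change $\tau_n$. Hence the upper limit in (a) is at most $D^\delta(\infty)^2$, which tends to zero with $\delta$. \qed

\section{Proof of Theorem \ref{T2}}

Given finite sets $S_n$, put
\[
R_n(k):=\frac{W_n(S_n\cup\{k\})}{W_n(S_n\setminus\{k\})}=m_k\,|\Phi^nB_{S_n\setminus\{k\}}|^2(E_k).
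\]
We call $(S_n)$ {\it admissible} if there are numbers $\eta_k\ge0$, independent of $n$, such that $\kappa_k\eta_k\to0$ and, for all large $n$,
\begin{equation}\label{adm}
R_n(k)\ge e^{-\eta_k}\quad\mbox{for }k\in S_n,\qquad R_n(k)\le e^{\eta_k}\quad\mbox{for }k\notin S_n.
\end{equation}
Maximizers of $W_n$ are admissible with $\eta_k=0$. We prove a more general statement, which is needed again in Section 7.

\begin{prop}\label{admprop}
Under \eqref{Sz} and \eqref{L}, the conclusions of Theorem \ref{T2} hold for every admissible sequence.
\end{prop}
\begin{proof}
We use two standard facts; cf.\ \cite{Widom}. First, Harnack's inequality gives $|F_\chi(E_k)|^2\le C/\kappa_k$, and bounds the unit balls of all the spaces $H^2(\chi)$ on compact subsets of $\Omega$. Second, every character $\chi$ is the character of an analytic function $U_\chi$ with $C^{-1}\le|U_\chi|\le C$. Indeed, the period matrix of the harmonic measures of $I_1,\dots,I_{\ell-1}$ is invertible, so $\log|U_\chi|$ can be taken to be a combination of them with bounded coefficients. In particular, $F_\chi(\infty)$ is bounded below. We abbreviate $S=S_n$.

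{\it Step 1: removal of poles.} For $f\in H_n$ with $\|f\|\le1$, put
\[
h:=\frac{\Theta_\ep Df}{\Phi^nB_S}.
\]
This function has character $\chi_n$, has norm at most $1$ in $L^2(\omega)$, and has at most simple poles at the points $E_k$, $k\in S$. Since
\[
|hB_k|(E_k)=|\Theta_\ep D|(E_k)\,R_n(k)^{-1/2}\,m_k^{1/2}|f(E_k)|,
\]
the Cauchy-Schwarz inequality gives
\[
\sum_{k\in S}|hB_k|(E_k)\le\delta_n:=\left(\sum_{k\in S}\frac{|\Theta_\ep D|^2(E_k)}{R_n(k)}\right)^{1/2}.
\]
By \eqref{theta} and \eqref{adm}, the $k$th term of the last sum is at most $C_\ep e^{-c\ep/\kappa_k}$. This is summable by \eqref{L}.

Choose constants $\varrho_k$, with $|\varrho_k|\le C|hB_k|(E_k)$, and functions $U_k$ from the family $U_\chi$, so that $\varrho_kU_k/B_k$ has character $\chi_n$ and the same principal part at $E_k$ as $h$. Then
\[
h^0:=h-\sum_{k\in S}\varrho_kU_k/B_k\in H^2(\chi_n).
\]
On $\Gamma$ and on compact subsets of $\Ch\setminus\supp\mu$, the $|B_k|$ are bounded below uniformly in $k$. So $|h-h^0|\le C\delta_n$ there. Evaluating at $\infty$, we get
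\begin{equation}\label{hinf}
|h(\infty)|\le F_{\chi_n}(\infty)+C\delta_n.
\end{equation}
Taking $\ep=1$, we also get
\begin{equation}\label{Lam3}
\Lambda_n\le C|\Phi^nB_S|\qquad\mbox{on each compact subset of }\Ch\setminus\supp\mu.
\end{equation}

{\it Step 2: every index eventually belongs to $S_n$.} Applying \eqref{Lam3} to $p_n$ at $\infty$ gives $\gamma_n(\cp\E)^n\le CB_S(\infty)$. The set $\supp\mu$ has the same capacity as $\E$, so its Chebyshev polynomials show that $\gamma_n(\cp\E)^n\ge e^{-o(n)}$. Hence $\sum_{j\in S}\kappa_j=o(n)$.

For fixed $k$, the maximum principle gives $g(E_k,E_j)\le C_k\kappa_j$ for all $j\ne k$. Therefore
\[
\log R_n(k)=2n\kappa_k-o(n)\to\infty.
\]
By \eqref{adm}, $k\in S_n$ for large $n$. By dominated convergence, $\delta_n\to0$ for each $\ep$.

{\it Step 3: comparison with $\Xi_n$.} Let $c_n'$ be the leading coefficient of $\Xi_n$. For $f=\Psi_n$ we have $h(\infty)=\Theta_\ep(\infty)F_{\chi_n}(\infty)c_n/c_n'$. As $\ep$ is arbitrary, \eqref{hinf} implies $\limsup c_n/c_n'\le1$.

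On the other hand, $\Theta_\ep\Xi_n\in H_n$, and
\[
\int_\Gamma|\Theta_\ep\Xi_n|^2d\mathfrak m\le1,\qquad
\int|\Theta_\ep\Xi_n|^2d\nu=\sum_{k\notin S}R_n(k)\left|\frac{\Theta_\ep F_{\chi_n}}{D}\right|^2(E_k)
\le C_\ep\sum_{k\notin S}e^{-c\ep/\kappa_k}\to0.
\]
Thus \eqref{lead} gives
\begin{equation}\label{cmp2}
\limsup_{n\to\infty}\|\Psi_n-\Theta_\ep\Xi_n\|^2\le2-2\Theta_\ep(\infty).
\end{equation}
Part (a) follows from \eqref{oLam}, \eqref{Lam3} and \eqref{cmp2}.

The function $F_\chi$ is orthogonal to the elements of $H^2(\chi)$ that vanish at $\infty$. Hence $\int\Theta_\ep|F_\chi|^2d\omega=\Theta_\ep(\infty)$, and
\[
\int_\Gamma|(1-\Theta_\ep)\Xi_n|^2d\mathfrak m\le2-2\Theta_\ep(\infty).
\]
Together with Theorem \ref{T4} and the preceding estimates, this proves (b).

Finally, the sets $S_n$ are also admissible for the degrees $n+1$, with $\eta_k+2\kappa_k$ in place of $\eta_k$. The functions $|F_\chi|$ are bounded below in a fixed neighborhood of $\infty$. Dividing the formulas (a) for $p_{n+1}$ and $p_n$, with the same set $S_n$, gives (c).
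\end{proof}

\section{The equilibrium measure and the proof of Theorem \ref{T3}}

A nonincreasing summable sequence is $O(1/k)$, so \eqref{M} implies \eqref{L}. We shall construct an admissible sequence by discretizing a constrained equilibrium measure.

\subsection{The equilibrium measure}

For $K=[\alpha,\beta]$ and real $x\notin K$, put $s_K(x)=\sqrt{(x-\beta)/(x-\alpha)}$, with $s_K(\infty)=1$. For real $x,y\notin K$, including $y=\infty$,
\begin{equation}\label{had}
g_K(x,y)=\log\left|\frac{s_K(x)+s_K(y)}{s_K(x)-s_K(y)}\right|,\qquad
\frac{\partial g_K(x,y)}{\partial\beta}=-\frac1{(\beta-\alpha)s_K(x)s_K(y)}.
\end{equation}
Define
\[
r(y):=\sqrt{|(y-\alpha)(y-\beta)|},\qquad
\phi_K(x):=\int_{\R\setminus K}\frac{r(y)}{|y-x|}\,d\lambda(y),\quad x\in K.
\]
Then $\phi_K(\beta)=\int_{\R\setminus K}d\lambda/s_K$, and $\partial_\beta M_n=(n-\phi_K(\beta))/(\beta-\alpha)$. A symmetric formula holds at $\alpha$.

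The functional $M_n$ is lower semicontinuous and tends to infinity with the length of $K$, so a minimizer $K=K_n$ exists. It satisfies
\begin{equation}\label{stat}
\phi_K(\beta)\le n,\ \mbox{ with equality if }\beta>2;\qquad
\phi_K(\alpha)\le n,\ \mbox{ with equality if }\alpha<-2.
\end{equation}
If the right sequence is infinite, then $\phi_{[\alpha,b]}(b)\to\infty$ as $b\downarrow2$, and therefore $\beta>2$. The same applies on the left, so $K_n$ omits only finitely many mass points. Comparison with fixed intervals shows that $n\log\cp K_n\le M_n(K_n)=o(n)$. Hence $K_n\to\E$.

With $K=K_n$, introduce
\[
u(x):=ng_K(x)-\int g_K(x,y)\,d\lambda(y).
\]
The equilibrium density of $K$ is $1/(\pi r(x))$, and the balayage of $\delta_y$ onto $K$ has density $r(y)/(\pi r(x)|y-x|)$. Thus $u(x)=\int\log|x-y|\,d\xi(y)+\mathrm{const}$, where
\[
\xi=\lambda\ \mbox{ off }K,\qquad d\xi=\frac{n-\phi_K(x)}{\pi r(x)}\,dx\ \mbox{ on }K.
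\]

\begin{prop}\label{eq}
For large $n$, we have $0\le\xi\le\lambda$ on $\R\setminus\E$. Moreover, $u=0$ on $K$, and $u\ge0$ on $\R\setminus K$.
\end{prop}
\begin{proof}
Since $\phi_K$ is convex on $K$, \eqref{stat} gives $\xi\ge0$. By symmetry, it suffices to prove the other inequalities to the right of $\E$. We may assume that $\beta<3$.

Let $2<x<\beta$. Then $n-\phi_K(x)=\phi_K(\beta)-\phi_K(x)$, and the left part of $\lambda$ makes a nonpositive contribution to this difference. Therefore
\[
\xi'(x)\le\frac{\sqrt{\beta-x}}\pi\int_\beta^3\sqrt{\frac{y-\alpha}{x-\alpha}}\,\frac{\lambda'(y)\,dy}{\sqrt{y-\beta}\,(y-x)}
\le\lambda'(x)\frac{\sqrt{\beta-x}}\pi\left[\int_\beta^3\frac{dy}{\sqrt{y-\beta}\,(y-x)}+\frac14\right].
\]
Here we used the monotonicity of $\lambda'$ and the bound $\sqrt{(y-\alpha)/(x-\alpha)}\le1+(y-x)/8$. The last integrand has integral $\pi/\sqrt{\beta-x}$ over $(\beta,\infty)$. Over $(3,\infty)$, its integral is at least $\int_3^\infty(y-2)^{-3/2}dy=2$. Hence $\xi'(x)\le\lambda'(x)$.

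Now let $x>\beta$. Integrating \eqref{had} with respect to the right endpoint gives
\[
u(x)=\int_\beta^x\frac{n-\phi_{[\alpha,b]}(b)}{(b-\alpha)\,s_{[\alpha,b]}(x)}\,db.
\]
By \eqref{stat}, it suffices to show that $\phi_{[\alpha,b]}(b)$ is nonincreasing in $b$. This is clear for the contribution of the left part of $\lambda$. On the right, $\lambda'$ is a positive combination of indicator functions of intervals $(2,T)$ with $T\le3$. Such a function contributes zero for $b\ge T$, and $\int_0^{T-b}\sqrt{(t+b-\alpha)/t}\,dt$ for $b<T$. The $b$-derivative of the latter is
\[
-\sqrt{\frac{T-\alpha}{T-b}}+\frac12\int_0^{T-b}\frac{dt}{\sqrt{t(t+b-\alpha)}}\le-2+\frac12<0.\qedhere
\]
\end{proof}

The proof shows that $\xi$ has bounded density off $\E$. Since $u=0$ on $\E$, the maximum principle gives
\begin{equation}\label{uE}
u(x)=ng(x)-\int_{\R\setminus\E}g(x,y)\,d\xi(y).
\end{equation}

\subsection{Discretization}

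On each side, list the gaps carrying $\lambda$ as $J_1,J_2,\dots$, moving toward $\E$. Put the index of the inner endpoint of $J_i$ into $S_n$ if
\[
\lfloor\xi(J_1\cup\dots\cup J_i)\rfloor>\lfloor\xi(J_1\cup\dots\cup J_{i-1})\rfloor.
\]
Add the finitely many mass points that are not inner endpoints of such gaps. We have $0\le\xi(J_i)\le1$, and $\xi(J_i)=1$ for gaps outside $K_n$. So $S_n$ is finite, and it contains every $k$ with $E_k\notin K_n$.

Let $N_n=\sum_{k\in S_n}\delta_{E_k}$ and $N=\sum_k\delta_{E_k}$. The signed measures $N_n-\xi$ and $N-\lambda$ are bounded on compact intervals of $\R\setminus\E$, by a constant independent of $n$ and of the interval. Integration by parts gives
\begin{equation}\label{BV}
\left|\int_{\R\setminus\E}h\,d(N_n-\xi)\right|\le C\operatorname{Var}h
\end{equation}
for continuous $h$ that vanish on $\E$. The same bound holds for $N-\lambda$, and for integrals and variations taken over $2<|y|<2+\delta$.

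For all but finitely many $k$, the other mass points lie at distance at least $d_k$ from $E_k$, and $\lambda'\le1/d_k$ within that distance. On the convex hull of $\supp\mu$, we have $g(x,y)\le C_0-\log|x-y|$. Put
\[
L_k=C_0+\log(1/d_k),\qquad h=\min\{g(E_k,\cdot),L_k\}.
\]
Then $h=g(E_k,\cdot)$ at the other mass points, and $\operatorname{Var}h\le3L_k$ by \eqref{had}. Also,
\[
0\le\int\big(g(E_k,y)-h(y)\big)\,d\xi(y)\le\int\log^+\frac{d_k}{|y-E_k|}\,d\lambda(y)\le2.
\]
Hence \eqref{uE} and \eqref{BV} give, uniformly in $n$ and $k$,
\[
\log R_n(k)=\log m_k+2u(E_k)+O(L_k).
\]
For the finitely many remaining $k$, the same argument works with a large constant $L_k$. By \eqref{M}, $|\log m_k|+L_k=o(1/\kappa_k)$. By Proposition \ref{eq}, $u(E_k)\ge0$, with equality for $k\notin S_n$. Thus $(S_n)$ is admissible, and Proposition \ref{admprop} yields $p_n=(1+o(1))\Phi^nB_{S_n}/D$.

\subsection{Completion of the proof}

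By the two expressions for $u$, with $K=K_n$,
\[
\log\left|\frac{\Phi^nB_{S_n}}{\Phi_K^n\prod_{E_k\notin K}B_{K,k}}\right|(x)
=\int g_K(x,y)\,d(N-\lambda)(y)-\int g(x,y)\,d(N_n-\xi)(y).
\]
Let $x$ lie in a compact subset of $\Ch\setminus\supp\mu$, and split the integrals at $|y|=2+\delta$, with $\delta$ small.

On $|y|\ge2+\delta$, the two measures coincide for large $n$, and $g-g_K\to0$ uniformly. On $2<|y|<2+\delta$, the function $g_K(x,\cdot)$ has variation $O(\sqrt\delta)$, because it is uniformly Lipschitz in the monotone variable $1/\Phi_K(y)$. The same holds for $g(x,\cdot)$. By \eqref{BV}, this region contributes $O(\sqrt\delta)$. Hence the quotient on the left has modulus tending to $1$ locally uniformly. It is analytic and positive at $\infty$, so it tends to $1$. This proves \eqref{T3a}.

Let $M_n^\circ(K)$ be the expression in braces in \eqref{T3b}. By monotone convergence, the infimum may be restricted to intervals that omit only finitely many mass points. For such intervals, the same splitting shows that $M_n^\circ(K)-M_n(K)=\int g_K\,d(N-\lambda)$ tends to a constant as $K\to\E$. This difference does not depend on $n$, and near-minimizers of both functionals tend to $\E$. Hence $\inf M_n^\circ=M_n^\circ(K_n)+o(1)$. Now \eqref{T3b} is \eqref{T3a} at $x=\infty$. \qed

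\section{Discussion and comparison with known results}

\noindent\textbf{Blaschke sequences.}
If $\sum\kappa_k<\infty$, then \eqref{L} holds, and $B_{S_n}\to\prod_kB_k$ by Step 2 in Section 6. Theorem \ref{T2} then reduces to the asymptotic formula of \cite{PY1}, and to the finite gap formulas of \cite{PY2,CSZ}.

\medskip\noindent\textbf{Power laws.}
Let $E_k=2+A^2k^{-2/p}$ with $A>0$ and $p\ge1$. Let $\log m_k=o(k^{1/p})$, and let $w$ be any Szeg\H{o} weight on $[-2,2]$. Since $\phi_K(\alpha)<\phi_K(\beta)$, relation \eqref{stat} shows that only the intervals $K=[-2,2+\ep]$ matter. For these, $\log\cp K\sim\ep/4$.

For $p>1$, a Riemann sum gives
\[
\sum_kg_K(E_k)\sim A^p\ep^{(1-p)/2}\int_0^1\sqrt{t^{-2/p}-1}\,dt.
\]
Minimizing in \eqref{T3b}, we obtain
\[
\log\frac1{\gamma_n}\sim\frac{p+1}{4(p-1)}\left(\frac{2\sqrt\pi\,A^p\,\Gamma(\frac{p+1}2)}{\Gamma(\frac p2)}\right)^{2/(p+1)}n^{(p-1)/(p+1)}.
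\]

For $p=1$, the identity $\int_0^1(\sqrt{1-t^2}-1)\,dt/t=\log2-1$ gives
\[
\sum_kg_K(E_k)=\sum_{k\le2A/(e\sqrt\ep)}\kappa_k+o(1).
\]
The minimum occurs at $\ep\sim2A/n$, and
\begin{equation}\label{coul}
\frac1{\gamma_n}\sim D(\infty)\exp\sum_{k\le\sqrt{2An/e}}\kappa_k.
\end{equation}
The same calculation applies whenever \eqref{M} holds and $\kappa_k\sim A/k$. If there is such a sequence at each endpoint, the two sums are added.

\medskip\noindent\textbf{The role of the masses.}
In the Blaschke case the masses do not enter the limit, but in general they do. Take $p=1$ and $m_k=e^{-2c/\kappa_k}$. For a maximizer $S_n$, the relation $k\in S_n$ forces $m_ke^{2n\kappa_k}\ge1$, and hence $k\le A\sqrt{n/c}$. By Theorem \ref{T2}, formula \eqref{coul} fails when $c>eA/2$. So the condition $\log m_k=o(1/\kappa_k)$ in Theorem \ref{T3} cannot be weakened to $O(1/\kappa_k)$.

\medskip\noindent\textbf{Pollaczek polynomials.}
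We check the cutoff in \eqref{coul} against the polynomials defined by
\[
(n+1)P_{n+1}=(n+\rho-A)xP_n-(n+2\rho-1)P_{n-1},\qquad P_{-1}=0,\quad P_0=1,\quad 0<A<\rho;
\]
see \cite[Chapter 5]{Ismail}. Their mass points are $\pm2\cosh\kappa_k$, where $\tanh\kappa_k=A/(k+\rho)$ and $k\ge0$. Put $s=A(1+z^2)/(1-z^2)$. Darboux's method gives, for the orthonormal polynomials,
\[
z^np_n(z+1/z)\sim C\,\frac{(1-z^2)^{-\rho-s}\,n^{-s}}{\Gamma(\rho-s)}.
\]
The Blaschke product over the pairs with $k\le L$ is
\[
\prod_{k=0}^L\frac{k+\rho-s}{k+\rho+s}\sim\frac{\Gamma(\rho+s)}{\Gamma(\rho-s)}\,L^{-2s}.
\]
The quotient of the two right sides is a constant multiple of
\[
\frac{(s+A)^{\rho+s}}{\Gamma(\rho+s)}\left(\frac{L^2}{2An}\right)^s.
\]
By Stirling's formula, this is an outer function in $\Re s>0$ exactly when $L^2=2An/e$. In that case it is the function $1/D$ of the Pollaczek weight, in agreement with the two-sided form of \eqref{coul}.

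\medskip
On the support, our formulas hold in the mean, as is usual under the Szeg\H{o} condition alone. They do not contain the pointwise Airy approximations obtained for explicit weights in \cite{W1,W2}. For purely discrete measures such as that of \cite{W1}, Theorem \ref{T1}(a) says only that the limit is zero.

\end{document}
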